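# Factorization fails in every radial Fock space, and the Gaussian gap is polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** The factorization problem asks whether every holomorphic function in $L^p$ is the product of a holomorphic function in $L^{p_1}$ and one in $L^{p_2}$, where $1/p=1/p_1+1/p_2$. In the disc, the answer is positive for Hardy spaces and for Bergman spaces with doubling weights. We solve the problem for all radial weights in the plane. For every rotation invariant measure with finite moments and unbounded support, and for all finite exponents, the products form a meagre set. We then measure the size of the failure. Every entire function, whatever its growth, splits into two factors with prescribed shares of its averaged logarithmic modulus, up to an error $O(\log|z|)$. For the Gaussian weight this order is optimal: the best factorization constant for polynomials of degree $n$ lies between two positive powers of $n$.

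**Keywords:** Fock spaces, strong factorization, entire functions, lifting, convex relaxation, discrepancy.

## 1 Introduction

### 1.1 Fock spaces and the factorization problem

Let $\mu$ be a rotation invariant positive Borel measure on $\mathbb C$, with unbounded support and with all moments finite. For $0<p<\infty$, the Fock space $F^p_\mu$ consists of the entire functions in $L^p(\mu)$. The classical example is $d\mu=e^{-|z|^2}dA$. Throughout the paper we fix
$$0<p,p_1,p_2<\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2},\qquad \theta=\frac p{p_1}\in(0,1).$$
By Hölder's inequality, the set $F^{p_1}_\mu\cdot F^{p_2}_\mu$ of products $gh$ is contained in $F^p_\mu$. The factorization problem asks whether the two sets coincide.

The ideal factors are $f^\theta$ and $f^{1-\theta}$, but they are not holomorphic. Each zero of $f$ must be given entirely to one factor, and the question is whether the resulting rounding errors can be kept bounded.

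### 1.2 Previous works

For Hardy spaces, factorization is a classical theorem of F. Riesz. Horowitz [3] proved it for the standard Bergman spaces by distributing the zeros at random. His theorem was extended to other weights in [4, 9], and to all radial doubling weights by Korhonen and Rättyä [7]. Jury and Martin [6] showed that one product also suffices in the weak products of a large class of complete Pick spaces.

For the Gaussian weight, representations as *sums* of products go back to Janson, Peetre and Rochberg [5]; see [14] for background. We know of no published work that decides which radial weights in the plane allow a single product.

The splitting of an entire function into factors of comparable growth was studied by Azarin [1] for functions of finite order. Yulmukhametov obtained much finer splittings [11] and solved Ehrenpreis' convolution problem [12]. Logarithmic errors are also familiar from the approximation of subharmonic functions by logarithms of entire functions [8, 10], where the zeros can be placed freely.

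### 1.3 Contributions

Our main result, Theorem 2.1, is that no radial weight in the plane allows factorization. No regularity and no rate of decay is assumed. The proof combines two obstructions, and the convexity of the moments of $\mu$ decides which one applies. The first is geometric and comes from a model problem on the real line. The second is arithmetic and covers slowly decaying weights such as $e^{-\log^2|z|}$.

We also prove a splitting theorem with logarithmic error for arbitrary entire functions (Theorem 2.2). Its proof uses the iterated rounding of Beck and Fiala [2] and the idea of matching moments on cells from [8, 10]. For functions of exponential type, such statements are close to Yulmukhametov's, and we claim no novelty there. The point of our version is that it requires nothing of the growth or of the zeros. Finally, Theorem 2.3 shows that a polynomial loss is the true order for the Gaussian weight.

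**Plan of the paper.** Section 2 formulates the problem and states the results. Section 3 treats the model on the line. Section 4 proves the failure of factorization for all radial weights. Section 5 contains the splitting theorem and the Gaussian estimates. Section 6 lists some remaining questions.

## 2 The factorization problem

### 2.1 Lifting and convex relaxation

The equation $gh=f$ becomes linear in the lifted unknown $X(z,w)=g(z)h(w)$, for it reads $X(z,z)=f(z)$. When $p_1=p_2=2$, the least nuclear norm of a solution $X$ is the weak product norm of $f$. In the Gaussian case this norm is equivalent to $\|f\|_1$ [5]. Factorization asks for a solution of rank one. For $f\neq0$, we measure its cost by
$$\kappa(f)=\inf_{f=gh}\frac{\|g\|_{p_1}\|h\|_{p_2}}{\|f\|_p}\in[1,\infty].$$

### 2.2 Main results

**Theorem 2.1.** *For every $\mu$ as in Section 1.1, the set $F^{p_1}_\mu\cdot F^{p_2}_\mu$ is meagre in $F^p_\mu$. In particular, $F^{p_1}_\mu\cdot F^{p_2}_\mu\ne F^p_\mu$.*

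Fix a smooth radial probability density $\omega$ supported in the unit disc.

**Theorem 2.2.** *There is a constant $C$, depending only on $\omega$, with the following property. For every entire function $f\not\equiv0$ and every $\theta\in(0,1)$, there are entire functions $g,h$ such that $f=gh$ and, for all $z\in\mathbb C$,*
$$\begin{aligned}\log|g(z)|&\le\theta\,(\log|f|*\omega)(z)+C\log(2+|z|),\\ \log|h(z)|&\le(1-\theta)\,(\log|f|*\omega)(z)+C\log(2+|z|).\end{aligned}$$

**Theorem 2.3.** *Let $d\mu=e^{-|z|^2}dA$, and let $\kappa_n$ be the supremum of $\kappa(f)$ over the nonzero polynomials of degree at most $n$. There are $c,C>0$, depending only on $p_1$ and $p_2$, such that*
$$c\,n^{c}\le\kappa_n\le C\,n^{C}\qquad(n\ge1).$$

### 2.3 Moments and integral means

For $s\ge0$ and $y\in\mathbb R$, set
$$m(s)=\int_{z\neq0}|z|^s\,d\mu,\qquad L=\log m,\qquad \psi(y)=\sup_{s\ge0}\,\big(sy-L(s)\big).$$
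The function $L$ is continuous and strictly convex, and it is smooth on $(0,\infty)$. Since the support of $\mu$ is unbounded, $L'(s)\to\infty$. Hence $\psi$ is finite, convex and $C^1$, and $\psi'$ is the inverse of $L'$ on $[L'(1),\infty)$. Moreover $\psi(y)/y\to\infty$ as $y\to\infty$.

For an entire function $g$ and $q>0$, write
$$I_q(g,y)=\frac1{2\pi}\int_0^{2\pi}|g(e^{y+it})|^q\,dt,\qquad J(g,y)=\frac1{2\pi}\int_0^{2\pi}\log|g(e^{y+it})|\,dt.$$

**Lemma 2.4.** *We have $e^{qJ(g,y)}\le I_q(g,y)\le e^{\psi(y)}\|g\|_q^q$.*

*Proof.* The first bound is Jensen's inequality. By Hardy's convexity theorem, $\log I_q(g,\cdot)$ is convex and nondecreasing. So there is $s\ge0$ with $I_q(g,y')\ge I_q(g,y)e^{s(y'-y)}$ for all $y'$. Integration against $\mu$ gives $\|g\|_q^q\ge I_q(g,y)e^{-sy}m(s)$. ∎

It follows that bounded subsets of $F^q_\mu$ are normal families and that $F^q_\mu$ is complete. As for any radial weight, polynomials are dense: one first dilates and then truncates the Taylor series.

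## 3 A model problem on the line

In this section we show that band-limited functions cannot be factorized with a uniform constant, even if the factors may have order two. All norms are taken with respect to Lebesgue measure.

### 3.1 Problem formulation

Fix $a>\max(1,1/p)$. Let $\mathcal E$ be the class of entire functions of exponential type that are $O(|x|^{-a})$ on $\mathbb R$.

**Proposition 3.1.** *There is no constant $K$ such that every $\Phi\in\mathcal E$ is a product $GH$ of entire functions of order at most two with $\|G\|_{p_1}\|H\|_{p_2}\le K\|\Phi\|_p$.*

Only the moduli of the factors on the line will matter. Let $F$ be an almost everywhere positive function on one or two copies of $\mathbb R$. A *$K$-splitting* of $F$ is an almost everywhere positive function $G$ such that
$$\|G\|_{p_1}=1,\qquad \|F/G\|_{p_2}\le K\|F\|_p .$$
By Fatou's lemma, the inequality $\|G\|_{p_1}\|F/G\|_{p_2}\le K\|F\|_p$ passes to almost everywhere positive pointwise limits, provided that $\|F\|_p$ converges to the norm of the limit. The next lemma supplies such limits.

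**Lemma 3.2.** *Let $G_\nu$ be $K$-splittings of functions $F_\nu$ that are bounded in $L^p$. Suppose that on one of the lines, after translations and reflections depending on $\nu$,*
$$F_\nu=|A|e^{Z_\nu},\qquad G_\nu=|A_1|e^{E_\nu},$$
*where $A,A_1$ are fixed nonzero polynomials. Suppose also that, uniformly on compact sets, $Z_\nu=O(1)$ and $E_\nu'''\to0$. Then a subsequence of $(E_\nu)$ converges in $C^2_{\rm loc}$ to a polynomial of degree at most two.*

*Proof.* The functions $\log^+G_\nu$ and $\log^+(F_\nu/G_\nu)$ are bounded in $L^1(0,1)$. We also have $\log^-G_\nu\le\log^-F_\nu+\log^+(F_\nu/G_\nu)$. Hence $E_\nu$ is bounded in $L^1(0,1)$. It differs from its second order Taylor polynomial at $0$ by $o(1)$ in $C^2_{\rm loc}$, so these Taylor polynomials are bounded. ∎

### 3.2 Two coupled Gaussians

**Lemma 3.3.** *Suppose that a constant $K$ as in Proposition 3.1 exists, and let $A,B$ be nonzero polynomials.*

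*(i) For $\eta\in\mathbb R$, the function $|A(x)|e^{-x^2+\eta x}$ has a $K$-splitting $|A_1|e^Q$.*

*(ii) On two copies of $\mathbb R$, the function $\big(|A|e^{-t^2},|B|e^{-t^2}\big)$ has a $K$-splitting $\big(|A_1|e^{Q+c},|B_1|e^{Q+c'}\big)$.*

*Here $A_1,B_1$ are monic divisors of $A,B$, the polynomial $Q$ is real of degree at most two, and $c,c'$ are real constants.*

The important feature of (ii) is that the same $Q$ appears on both lines.

*Proof.* (i) After a translation we may assume $\eta=0$. Put
$$\Phi_M(x)=A(x)\left(\frac{\sin(x\sqrt{6/M})}{x\sqrt{6/M}}\right)^M .$$
For large $M$ we have $\Phi_M\in\mathcal E$. Also $\Phi_M\to Ae^{-x^2}$ locally uniformly. The convergence holds in $L^p$ as well, because $|\sin u/u|$ is at most $e^{-u^2/6}$ for $|u|\le\pi$ and at most $1/|u|$ elsewhere.

Factorize $\Phi_M$. By Hadamard's theorem, the normalized first factor has modulus $|A_1|e^{E_M}$ on $\mathbb R$, where $A_1$ is a monic divisor of $A$ and
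$$E_M'''(x)=\sum_{j\ne0}\frac{2m_j}{(x-\pi j\sqrt{M/6})^3},\qquad 0\le m_j\le M .$$
This is $O(M^{-1/2})$ on compact sets. Along a subsequence $A_1$ is fixed, and Lemma 3.2 gives the claim.

(ii) Apply (i) to
$$F_M(x)=c_M\,\big|x^{2M}A(x-\sqrt M)B(-x-\sqrt M)\big|\,e^{-x^2+\eta_Mx}.$$
At $x=\pm(\sqrt M+t)$ with $t>-\sqrt M$, the quantity $(e/M)^Mx^{2M}e^{-x^2}$ is at most $e^{-t^2}$, and it tends to $e^{-2t^2}$. We can therefore choose $c_M>0$ and $\eta_M=O(\log M/\sqrt M)$ so that
$$F_M(\sqrt M+t)\to|A(t)|e^{-2t^2},\qquad F_M(-\sqrt M-t)\to|B(t)|e^{-2t^2}.$$
The $L^p$ norms converge by dominated convergence.

The splitting given by (i) has the form
$$|x|^j\,\big|A_1(x-\sqrt M)B_1(-x-\sqrt M)\big|\,e^{Q_M(x)},\qquad 0\le j\le 2M,$$
and we may assume that $A_1,B_1$ are fixed. At $x=\pm(\sqrt M+t)$, write it as $|A_1(t)|e^{E_M^+(t)}$ and $|B_1(t)|e^{E_M^-(t)}$ respectively. The third derivatives of $E_M^\pm$ are locally $O(M^{-1/2})$. By Lemma 3.2, a subsequence converges to polynomials $Q^\pm$ of degree at most two. Now
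$$E_M^+(t)-E_M^-(t)=2Q_M'(0)(\sqrt M+t)+(\deg B_1-\deg A_1)\log(2\sqrt M)+o(1).$$
Taking $t=0$ shows that $Q_M'(0)=O(\log M/\sqrt M)$. Hence $Q^+-Q^-$ is constant. A dilation by $\sqrt2$ completes the proof. ∎

### 3.3 The obstruction

We now compare the splitting at four peaks. The two peaks on the second line fix the linear term of $Q$. The two peaks on the first line then force one factor to take all of the Gaussian decay.

*Proof of Proposition 3.1.* Suppose that $K$ exists. For a large integer $n$, set
$$\eta=\frac{\log(2\sqrt n)}{2\sqrt n},\qquad x=t+\frac\eta2 .$$
Since $e^{-x^2+\eta x}$ is a constant multiple of $e^{-t^2}$, Lemma 3.3(ii) applies to the pair
$$F^{(1)}=(e/n)^ne^{-\eta\sqrt n}\,x^{2n}\,|x-\sqrt n|\,e^{-x^2+\eta x},\qquad F^{(2)}=(e/n)^n\,t^{2n}e^{-t^2}.$$
This pair is bounded in $L^p$. Using $e^{2\eta\sqrt n}=2\sqrt n$, we obtain the following limits as $n\to\infty$:

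- at $x=\sqrt n+\tau$, the function $F^{(1)}$ tends to $|\tau|e^{-2\tau^2}$;
- at $x=-\sqrt n-\tau$, the function $F^{(1)}$ tends to $e^{-2\tau^2}$;
- at $t=\pm(\sqrt n+\tau)$, the function $F^{(2)}$ tends to $e^{-2\tau^2}$.

Write $Q(t)=-\gamma t^2+\beta t$. After a change of the constants $c,c'$, the splitting is
$$G^{(1)}=|x|^i\,|x-\sqrt n|^\varepsilon\,e^{-\gamma x^2+(\beta+\gamma\eta)x+c},\qquad G^{(2)}=|t|^je^{-\gamma t^2+\beta t+c'},$$
with $0\le i,j\le2n$ and $\varepsilon\in\{0,1\}$. Pass to a subsequence along which $\varepsilon$ is fixed and the conclusion of Lemma 3.2 holds at all four peaks. Comparing the values of the exponents $E$ at $\tau=0$ on each line gives
$$2\beta\sqrt n=O(1),\qquad 2(\beta+\gamma\eta)\sqrt n-\varepsilon\log(2\sqrt n)=O(1).$$
Therefore $(\gamma-\varepsilon)\log(2\sqrt n)=O(1)$, and $\gamma\to\varepsilon$.

Consider $E(\tau)=\log G^{(2)}(\sqrt n+\tau)$. The derivative $E'(0)=j/\sqrt n-2\gamma\sqrt n+\beta$ is bounded, so $j/n\to2\varepsilon$. It follows that
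$$E''(0)=-j/n-2\gamma\to-4\varepsilon .$$
If $\varepsilon=0$, the limit of $G^{(2)}$ at this peak is the exponential of an affine function. If $\varepsilon=1$, the same is true of $F^{(2)}/G^{(2)}$. By Fatou's lemma, this exponential belongs to $L^{p_1}(\mathbb R)$ or to $L^{p_2}(\mathbb R)$, which is impossible. ∎

## 4 Radial weights

### 4.1 Reduction to a uniform statement

*Proof of Theorem 2.1.* For $N\in\mathbb N$, let
$$\mathcal P_N=\{gh:\ \|g\|_{p_1}\le N,\ \|h\|_{p_2}\le N\}.$$
By Montel's theorem and Fatou's lemma, $\mathcal P_N$ is closed in $F^p_\mu$. If the union of these sets is not meagre, one of them has an interior point. Then there are a polynomial $P$ and $\delta>0$ such that
$$P+f\in\mathcal P_N\qquad\text{whenever }\|f\|_p\le\delta.\tag{4.1}$$
We distinguish two cases, according to whether
$$\text{there is }T>0\text{ such that }L'(s+T)-L'(s)\ge1\text{ for all }s\ge1.\tag{4.2}$$
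Lemma 4.1 below excludes (4.1) when (4.2) holds, and Lemma 4.3 excludes it when (4.2) fails. ∎

### 4.2 Uniformly convex moments

**Lemma 4.1.** *Conditions (4.1) and (4.2) are incompatible.*

*Proof.* Adding a small monomial to $P$ and decreasing $\delta$, we may give $P$ any sufficiently large degree $n\ge1$. If $\theta=u/v$ is rational and in lowest terms, we take $n$ coprime to $v$. In all cases $\theta n\notin\mathbb Z$. Let $P_n$ be the leading coefficient of $P$. For $k\to\infty$, factorize
$$f_k=P+c_kz^k=gh,\qquad c_k=\delta\,m(pk)^{-1/p},$$
according to (4.1). Constants below do not depend on $k$.

*Location of the zeros.* Define $Y_k$ by $c_ke^{kY_k}=|P_n|e^{nY_k}$. Then
$$p(k-n)Y_k=L(pk)+O(1),\qquad Y_k\to\infty.\tag{4.3}$$
Choose $y_0$ such that $\frac12\le|P(z)/(P_nz^n)|\le2$ for $|z|\ge e^{y_0}$. By Rouché's theorem, for large $k$ the polynomial $f_k$ has exactly $n$ zeros in $|z|<e^{y_0}$. Each of the other $k-n$ zeros $\zeta$ satisfies $c_k|\zeta|^k=|P(\zeta)|$, and hence
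$$\big|\log|\zeta|-Y_k\big|\le\frac{\log2}{k-n}.$$

*The cost of a factorization.* Suppose that $g$ takes $i$ inner zeros and $j$ outer zeros. By Lemma 2.4, $J(g,y_0)$ and $J(h,y_0)$ are bounded above. Their sum is bounded below, so both are bounded. The convex function $J(g,\cdot)$ lies above its asymptote at $+\infty$, so Jensen's formula gives
$$J(g,y)\ge(i+j)y-jY_k-C\qquad(y\in\mathbb R).$$
We integrate $e^{p_1J(g,\log|z|)}$ against $\mu$, and argue in the same way for $h$. This yields
$$L\big(p_1(i+j)\big)\le p_1jY_k+C,\qquad L\big(p_2(k-i-j)\big)\le p_2(k-n-j)Y_k+C .$$
Set $\alpha_k=p_1i-pn$, $\beta_k=p_1(i+j)-pk$ and $\lambda=p_2/p_1$. By (4.3), the last two bounds become
$$\begin{aligned}L(pk+\beta_k)-L(pk)&\le(\beta_k-\alpha_k)Y_k+C,\\ L(pk-\lambda\beta_k)-L(pk)&\le-\lambda(\beta_k-\alpha_k)Y_k+C.\end{aligned}\tag{4.4}$$

Let $D(x)=L(pk+x)-L(pk)-xL'(pk)\ge0$. From (4.4) we get $\lambda D(\beta_k)+D(-\lambda\beta_k)\le C$. By (4.2), $D(x)\ge x-T$ for $x\ge0$. Hence $(\beta_k)$ is bounded.

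Since $D\ge0$, (4.4) also gives $\beta_kL'(pk)=(\beta_k-\alpha_k)Y_k+O(1)$. With $e_k=L'(pk)/Y_k$, this reads
$$\beta_k(e_k-1)=-\alpha_k+o(1).\tag{4.5}$$
The numbers $\alpha_k$ lie in a fixed finite set, which does not contain $0$ because $\theta n\notin\mathbb Z$.

*Slow variation of $e_k$.* We have $\beta_k\equiv-pk\pmod{p_1}$ and $0<p<p_1$. So among any two consecutive indices, one has $|\beta_k|\ge\frac12\operatorname{dist}(p,p_1\mathbb Z)>0$. For such $k$, (4.5) gives $e_k\le C$, and then (4.3) gives $L'(pk)\le CL(pk)/k$. By convexity,
$$L(p(k-2))\ge(1-C/k)\,L(pk).$$
Consequently $L(p(k+1))/L(pk)\to1$ along all integers, and $Y_{k+1}/Y_k\to1$. Since $L'$ is increasing, $e_{k+1}\ge(1-o(1))e_k$. Thus the whole sequence $(e_k)$ is bounded.

Let $e_\infty=\limsup e_k$, and choose $k_\nu\to\infty$ with $e_{k_\nu}\to e_\infty$. Then $e_{k_\nu+l}\to e_\infty$ for every $l\ge0$.

*The arithmetic contradiction.* After a diagonal extraction, $\alpha_{k_\nu+l}\to\alpha^{(l)}$ and $\beta_{k_\nu+l}\to\beta^{(l)}$ for every $l\ge0$. These limits satisfy
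$$\beta^{(l)}(e_\infty-1)=-\alpha^{(l)}\ne0,\qquad \beta^{(l)}\equiv\beta^{(0)}-pl\pmod{p_1}.$$
By the first relation, $\beta^{(l)}$ takes finitely many values. By the second, $\theta=u/v$ is then rational, with $v\ge2$.

The integers $A_l=v\alpha^{(l)}/p_1$ are congruent to $-un$ modulo $v$, so they are coprime to $v$. The integers $B_l=v\beta^{(l)}/p_1$ run through all residues modulo $v$. Choose $l,l'$ with $B_l\equiv0$ and $B_{l'}\equiv1$. The first relation gives $A_lB_{l'}=A_{l'}B_l$. So $v$ divides $A_l$, a contradiction. ∎

### 4.3 Moments with long flat pieces

When (4.2) fails, a rescaling leads to the model of Section 3. We choose the scale by the selection argument of Zalcman [13].

**Lemma 4.2.** *If (4.2) fails, there is a sequence of parameters $\rho\to0$, $R\to\infty$ and $s\in p\mathbb N$, with $s\ge1/(3\rho)$ and $y_*=L'(s)\to\infty$, such that*
$$L(s+\sigma)\le L(s)+\sigma y_*+1\qquad\text{for }|\sigma|\le1/(3\rho),\tag{4.6}$$
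$$\psi(y)+L(s)-sy\le C(1+t^2)\qquad\text{for }y=y_*-\rho t,\ |t|\le R.\tag{4.7}$$
*Here $C$ is an absolute constant.*

*Proof.* Define a positive continuous function $\varrho$ by
$$\varrho(y)\big(\psi'(y+\varrho(y))-\psi'(y-\varrho(y))\big)=1 .$$
For every $T$, the function $\psi'$ increases by $T$ on some interval of length less than one, and these intervals tend to $+\infty$ with $T$. Cut such an interval into $\lceil\sqrt T\rceil$ equal pieces, and let $y_0$ be the centre of a piece with the largest increment. Then $\varrho(y_0)\le\lceil\sqrt T\rceil/T\to0$.

Let $y_1$ maximize $(1-|y-y_0|)/\varrho(y)$ on $[y_0-1,y_0+1]$. Put $\rho=\varrho(y_1)$ and $d=1-|y_1-y_0|$. Then $\rho\to0$ and $d/\rho\to\infty$. Moreover $\varrho(y)\ge\rho/2$ for $|y-y_1|\le d/2$. In that range, $\psi'$ therefore increases by at most $2/\rho$ on any interval of length $\rho$.

The interval $[\psi'(y_1-\rho),\psi'(y_1+\rho)]\subset[0,\infty)$ has length $1/\rho$. Choose $s\in p\mathbb N$ in its middle third. On this interval $|L'-y_*|\le2\rho$, which gives (4.6).

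Finally, $\psi'(y_*)=s$ and $\psi(y_*)+L(s)=sy_*$. With $R=d/(2\rho)-2$, we have $|\psi'(y_*-\rho t)-s|\le2(1+|t|)/\rho$ for $|t|\le R$. Integration gives (4.7). ∎

**Lemma 4.3.** *If (4.2) fails, then (4.1) fails.*

*Proof.* Assume (4.1), and take the parameters of Lemma 4.2. Let $\Phi\in\mathcal E$ have type at most $1/(3p)$ and satisfy $\|\Phi\|_{L^p(\mathbb R)}=\delta$. We use the coordinate $z=e^{y_*+i\rho w}$.

By Poisson summation, the periodization $\sum_j\Phi(w+2\pi j/\rho)$ agrees, for real $w$, with a Laurent polynomial $S(z)$ of degree at most $1/(3p\rho)$ in $z$ and in $1/z$. It differs from $\Phi$ by $O(\rho^a)$ on $[-\pi/\rho,\pi/\rho]$. Hence
$$I_p(S,y_*)=\frac{\rho}{2\pi}\big(\delta^p+o(1)\big).$$
Monotonicity of integral means, applied inside and outside the circle $|z|=e^{y_*}$, gives
$$I_p(S,y)\le e^{|y-y_*|/(3\rho)}I_p(S,y_*).$$
The function $f=(\rho\,m(s))^{-1/p}z^{s/p}S$ is a polynomial. By (4.6),
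$$\|f\|_p^p\le\frac{2e}{2\pi}\big(\delta^p+o(1)\big)\le\delta^p .$$
So $P+f=gh$ with $\|g\|_{p_1},\|h\|_{p_2}\le N$.

Define
$$G(w)=(\rho\,m(s))^{1/p_1}\,e^{-(s/p_1)(y_*+i\rho w)}\,g(z),$$
and define $H$ in the same way from $h$ and $p_2$. For $y=y_*-\rho t$ with $|t|\le R$, Lemma 2.4 and (4.7) give
$$\int_{-\pi/\rho}^{\pi/\rho}|G(x+it)|^{p_1}dx=2\pi\,e^{L(s)-sy}I_{p_1}(g,y)\le2\pi N^{p_1}e^{C(1+t^2)}.$$
The analogous bound holds for $H$. By subharmonicity and Montel's theorem, a subsequence converges to entire functions $G_\infty,H_\infty$ of order at most two. Their norms in $L^{p_1}(\mathbb R)$ and $L^{p_2}(\mathbb R)$ are bounded independently of $\Phi$.

For real $w$,
$$|G(w)H(w)-S(z)|=\rho^{1/p}e^{-\psi(y_*)/p}|P(z)|\to0,$$
since $\psi$ grows faster than linearly. Thus $G_\infty H_\infty=\Phi$.

The inequality in Proposition 3.1 is invariant under scalar multiples and dilations. We have therefore obtained it for all of $\mathcal E$ with one constant, contrary to that proposition. ∎

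## 5 The size of the gap

### 5.1 Rounding the zeros

Giving the weight $\theta$ to every zero is an exact fractional solution of the problem. We round this solution one scale at a time. Call a smooth function $\phi$ a *test function of radius $r$* if it is supported in a disc of radius $r$ and $|\partial^\alpha\phi|\le r^{-|\alpha|}$ for $|\alpha|\le3$.

**Lemma 5.1.** *For every finite multiset $\Lambda\subset\mathbb C$ and every $\theta\in(0,1)$, there are $\varepsilon_\lambda\in\{0,1\}$ such that the measure $\nu=\sum_{\lambda\in\Lambda}(\varepsilon_\lambda-\theta)\delta_\lambda$ satisfies*
$$\Big|\int\phi\,d\nu\Big|\le C$$
*for all test functions of radius at least one. The constant is absolute.*

*Proof.* Tile $[-1,1)^2$ by four unit squares. For $j\ge0$, tile the shell $[-2^{j+1},2^{j+1})^2\setminus[-2^j,2^j)^2$ by twelve squares of side $2^j$. We use only dyadic squares contained in these tiles.

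Start with the weights $x_\lambda=\theta$. Choose $i_0<0$ so that distinct points of $\Lambda$ lie in distinct squares of side $2^{i_0}$. At each level $i=i_0,i_0+1,\dots$, treat every square of side $2^i$ as follows. Keep its weights $0$ and $1$ fixed. Move its other weights to an extreme point of the polytope defined by $0\le x_\lambda\le1$ and by the preservation of $\sum x_\lambda q(\lambda)$ over the square, for all real polynomials $q$ in $\operatorname{Re}\lambda,\operatorname{Im}\lambda$ of degree at most two.

There are six linear constraints, so at most six fractional weights remain in the square. The first level does not change the measure $\sum x_\lambda\delta_\lambda$. At later levels, the change in each square has total variation at most $24$ and annihilates the polynomials of degree at most two.

In the end each tile has at most six fractional weights. List these shell by shell. Round them in order to $0$ or $1$, keeping all partial sums of the rounding errors in $[-1,1]$.

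Let $\phi$ be a test function of radius $r\ge1$, and let $2^I\le r<2^{I+1}$. We split $\int\phi\,d\nu$ into three parts.

1. By Taylor's formula, the levels $i\le I$ contribute at most $C\sum_{i\le I}(r/2^i)^2(2^i/r)^3\le C$.
2. In the tiles of side larger than $2^I$, only $O(1)$ weights in the support of $\phi$ are still fractional after level $I$. The net later change of each is at most one.
3. In the tiles of side at most $2^I$, only the final rounding remains, and it concerns an initial segment of the list. Summation by parts bounds its contribution by $C+C\sum_{0\le j\le I}2^j/r\le C$. ∎

*Proof of Theorem 2.2.* Let $\ell=\log|\cdot|*\omega$. The function $\chi(w)=1-w\cdot\nabla\ell(w)$ is smooth, radial and supported in the closed unit disc. Differentiating $\ell(w/r)+\log r$ with respect to $r$ shows that
$$\ell(z-\lambda)-\ell(\lambda)=-\int_1^\infty\Big[\chi\Big(\frac{z-\lambda}r\Big)-\chi\Big(\frac\lambda r\Big)\Big]\frac{dr}r .$$
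For $r\le2+|z|$, each term in the bracket is a bounded multiple of a test function of $\lambda$ of radius $r$. For larger $r$, their difference is $O(|z|/r)$ times a test function of radius $2r$. Hence the measure of Lemma 5.1 satisfies
$$\Big|\int\ell(z-\lambda)\,d\nu(\lambda)-c_\nu\Big|\le C\log(2+|z|),\qquad c_\nu=\int\ell\,d\nu.\tag{5.1}$$

Let $\Lambda$ be the multiset of zeros of $f$ in $|z|<R$. In this disc, write $f=e^u\prod_{\Lambda}(z-\lambda)$ and put
$$g_R=e^{\theta u-c_\nu}\prod_{\Lambda}(z-\lambda)^{\varepsilon_\lambda},\qquad h_R=f/g_R .$$
For $|z|<R-1$, the expression inside the absolute value in (5.1) equals $(\log|g_R|-\theta\log|f|)*\omega$. Its negative equals $(\log|h_R|-(1-\theta)\log|f|)*\omega$. By subharmonicity, $g_R$ and $h_R$ satisfy the required bounds for $|z|<R-1$. Let $R\to\infty$ and apply Montel's theorem. ∎

**Remark 5.2.** Apply Theorem 2.2 to the Fourier transform of a smooth function supported in $[-1,1]$. By the Paley–Wiener theorem, that function is the convolution of two smooth functions supported in $[-\theta,\theta]$ and $[\theta-1,1-\theta]$. This recovers Yulmukhametov's solution [12] of Ehrenpreis' problem.

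### 5.2 The Gaussian weight

*Proof of the upper bound in Theorem 2.3.* The function $|\cdot|^2*\omega-|\cdot|^2$ is constant. So Theorem 2.2 and Jensen's inequality give
$$|g(z)|^{p_1}e^{-|z|^2}\le C(2+|z|)^{Cp_1}\,\Big(\big(|f|^pe^{-|\cdot|^2}\big)*\omega\Big)(z),$$
and likewise for $h$. If $\deg f\le n$, then $e^{-pny}I_p(f,y)$ is nonincreasing. The distribution of $|z|$ under the normalized measure $|f|^pd\mu$ is therefore stochastically dominated by its distribution under the normalized measure $|z|^{pn}d\mu$. Hence, for every $b>0$,
$$\int(2+|z|)^b|f|^p\,d\mu\le C_b\,n^{b/2}\|f\|_p^p .$$
The bound $\kappa(f)\le Cn^C$ follows. ∎

For the lower bound, we construct a polynomial with $2k$ peaks of comparable height. An alternating sum over these peaks serves as a dual certificate: it nearly annihilates all the freedom in the factors, except for the assignment of $k$ simple zeros.

*Proof of the lower bound in Theorem 2.3.* Choose $k\in\{3,4\}$ with $k\theta\notin\mathbb Z$.

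*The test polynomial.* The function $\log(1+t^k)-t/2$ vanishes at $0$ and is positive at $1$. Its derivative first increases and then decreases. So it has a unique global maximum on $[0,\infty)$, at some $t=r^2>0$, and this maximum is nondegenerate. It follows that $\log|z^{2k}+1|-|z|^2/2$ attains its maximum exactly at the points
$$\zeta_j=re^{i\pi j/k},\qquad0\le j<2k,$$
with negative definite Hessian at each.

Put $w=r^k$. For large $n$, choose $\delta\asymp(\log n)/n$ such that
$$\left(\frac{(w+\delta)^2+1}{(w-\delta)^2+1}\right)^n=\sqrt n,$$
and set
$$f(z)=\big((z^k+\delta)^2+1\big)^n\,(z^k-w).$$
The ratio $\kappa$ is unchanged when the function and the weight are dilated together. We may thus work with $d\mu=e^{-pn|z|^2/2}dA$.

Let $W=|f|e^{-n|z|^2/2}$ and $W_0=W(\zeta_1)$. The factor $z^k-w$ vanishes at the $\zeta_j$ with $j$ even, and our choice of $\delta$ compensates for its size there. More precisely, Taylor's formula gives
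$$W\asymp W_0\quad\text{on the circles }\Gamma_j=\{|z-\zeta_j|=n^{-1/2}\},$$
as well as $W\le CW_0e^{-cn|z-\zeta_j|^2}$ on a fixed neighbourhood of $\zeta_j$. Outside these neighbourhoods, $W\le W_0e^{-cn(1+|z|^2)}$ for large $n$. Hence $\|f\|_p\asymp n^{-1/p}W_0$.

*Constraints on the factors.* Let $f=gh$, normalized so that $\|g\|_{p_1}=\|f\|_p^\theta$ and $\|h\|_{p_2}=K\|f\|_p^{1-\theta}$, where $1\le K<\infty$. The usual pointwise estimate in Gaussian Fock spaces [14, Chapter 2] reads
$$|g(z)|^{p_1}e^{-pn|z|^2/2}\le Cn\|g\|_{p_1}^{p_1}.$$
Applied to both factors, it gives
$$|g|e^{-\theta n|z|^2/2}\le CW_0^\theta,\qquad |h|e^{-(1-\theta)n|z|^2/2}\le CKW_0^{1-\theta}.$$
Put $B=1+\log K$. Then $\log|g|-\theta\log|f|=O(B)$ on every $\Gamma_j$.

By Hadamard's theorem,
$$\log|g|-\theta\log|f|=V+\sum_{j\text{ even}}(\varepsilon_j-\theta)\log|z-\zeta_j|,\qquad\varepsilon_j\in\{0,1\},$$
where
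$$V(z)=\sum_\lambda q_\lambda\log|z-\lambda|+\operatorname{Re}(b_2z^2+b_1z+b_0).$$
Here $\lambda$ runs over the $2k$ roots of $(z^k+\delta)^2+1$, and the $q_\lambda$ are real. Since $V$ is harmonic inside each $\Gamma_j$,
$$V(\zeta_j)=\mathbf 1_{j\text{ even}}\,\frac{\varepsilon_j-\theta}2\log n+O(B),\qquad|\nabla V(\zeta_j)|\le CB\sqrt n.\tag{5.2}$$

We claim that, for $\delta=0$, the real linear map $(q,b_1,b_2)\mapsto(\nabla V(\zeta_j))_j$ is injective. If all these gradients vanish, then
$$\sum_\lambda\frac{q_\lambda}{z-\lambda}+2b_2z+b_1=\frac{(z^{2k}-r^{2k})(2b_2z+b_1)}{z^{2k}+1}.$$
Taking residues shows that $q_\lambda$ is a fixed positive multiple of $2b_2\lambda^2+b_1\lambda$. The imaginary part of this expression is a trigonometric polynomial of degree at most two with $2k\ge6$ zeros. So $b_1=b_2=0$, and then $q=0$.

The injectivity persists, with a uniform bound, for small $\delta$. By (5.2), $|q_\lambda|\le CB\sqrt n$.

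*The certificate.* Since $k\ge3$, we have $\sum_j(-1)^j\zeta_j^l=0$ for $l=0,1,2$. Also $\lambda^k=-\delta\pm i$. Therefore
$$\sum_j(-1)^jV(\zeta_j)=\sum_\lambda q_\lambda\log\left|\frac{\lambda^k-w}{\lambda^k+w}\right|=O(B\sqrt n\,\delta)=O(B).$$
Comparison with (5.2) gives
$$\operatorname{dist}(k\theta,\mathbb Z)\,\log n\le\Big|\sum_{j\text{ even}}\varepsilon_j-k\theta\Big|\log n\le C(1+\log K).$$
Thus $\kappa(f)\ge cn^c$. Since $\deg f=2kn+k$ and $\kappa_n$ is nondecreasing, the lower bound follows. ∎

## 6 Conclusion

**Summary.** Horowitz's theorem has no analogue for any radial weight in the plane. Entire functions can nevertheless always be split with a logarithmic error in the averaged sense of Theorem 2.2. For the Gaussian weight, the corresponding polynomial loss cannot be avoided.

**The exact exponent.** Theorem 2.3 determines $\log\kappa_n$ only up to constant factors. We do not know whether $\log\kappa_n/\log n$ converges, nor what its limit would be.

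**Non-radial weights.** Both parts of Section 4 rely on rotation invariance. We do not know whether some non-radial weight gives an infinite-dimensional Fock space in which factorization holds.
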